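\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Wfrak}{\mathfrak{W}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\diff}{\,\mathrm{d}}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\norm}[2]{\left\lVert #2\right\rVert_{#1}}
\newcommand{\cutnorm}[1]{\norm{\square}{#1}}
\newcommand{\gcut}[1]{\norm{\blacksquare}{#1}}

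\title{A short proof of path convergence for diffusions on large graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cut norm, McKean--Vlasov equation, measure-valued graphons, reflected diffusions, synchronous coupling}
\subjclass[2020]{05C80, 60K35, 60H10}

\begin{document}

\begin{abstract}
A theorem of Athreya, Pal, Somani and Tripathi states that interacting reflected diffusions on large symmetric matrices converge to a deterministic curve of measure-valued graphons, described by a McKean--Vlasov equation. We give a short, self-contained proof. Each matrix entry is coupled to its own copy of the limiting diffusion, whose label is drawn uniformly from the cell of that entry. Given the initial matrix, these copies are independent. Hoeffding's inequality therefore controls them in cut norm, and one pathwise Gr\"onwall estimate transfers the control to the interacting system. The convergence is almost sure, is uniform on compact time intervals, and needs no relabeling. The initial data are only required to converge in the generalized cut norm.
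\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Consider a graph on $n$ vertices whose edge-weights diffuse in a bounded interval, with coefficients that depend on the whole graph. Noisy gradient descent for a function of the adjacency matrix is a typical example. As $n$ grows, one expects each weight to feel the others only through a deterministic limit object. Harchaoui, Oh, Pal, Somani and Tripathi~\cite{HOPST22} proved such a statement on the space of graphons, which records local averages of the weights. The main theorem of Athreya, Pal, Somani and Tripathi~\cite[Theorem 3.2]{APST23} identifies the limit on the finer space of measure-valued graphons of Lov\'asz and Szegedy~\cite{LS10}, which records their local distributions.

The proof in~\cite{APST23}, the only one known to us, is an adaptation of the argument of~\cite{HOPST22}. It samples $k$ vertices with i.i.d.\ labels and, on an event of high probability, couples the resulting submatrix to an exchangeable array. To return to the full matrix it uses the first sampling lemma~\cite[Chapter 10]{Lov12} and a quantitative covering bound for Lipschitz functions. The array itself is handled by homomorphism densities and an equicontinuity estimate. Finally $n$, $k$ and a truncation level are sent to infinity in a suitable order. The theorem asserts almost sure convergence, while this argument, as written, ends with convergence in probability.

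In this paper we give a label to every \emph{edge} instead, independently, and draw it from the cell of the unit square that represents that edge. The comparison matrix then has the same size as the original one, so nothing has to be recovered from a sample. Its entries are independent given the initial data, so the only concentration estimate needed is Hoeffding's inequality. No result from graph limit theory is used. The outcome is Theorem~\ref{thm:main}, which says that convergence in the generalized cut norm at time zero propagates, almost surely, to every compact time interval. The theorem of~\cite{APST23}, with its almost sure conclusion, is Corollary~\ref{cor:APST}.

The individual tools are classical. Driving a particle system and independent copies of its limit by the same noise is Sznitman's coupling~\cite{Szn91}; see~\cite{BCW23} for particles placed on the vertices of a dense graph. Vertex labels drawn uniformly from the vertices' own intervals appear in the work of Lacker and Soret~\cite{LaS23} on graphon games. The sign of the reflection terms is exploited as in Tanaka~\cite{Tan79}. The union bound over cuts is standard, see~\cite[Chapter 10]{Lov12} and, for measure-valued graphons, \cite[Section 6]{ADW23}. Uniformity in time comes from the bracketing proof of the Glivenko--Cantelli theorem~\cite[Section 2.4]{vdVW96}. Among recent works, Zhou~\cite{Zho25} and Cabrera-Nyst and Poyato~\cite{CP26} obtain mean-field limits for a different class of systems, in which vertex states evolve together with the weights. The latter combines independent copies with stability in a cut distance for measure-valued graphons.

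Sections~\ref{sec:mvg} and~\ref{sec:model} describe the state space and the model. Section~\ref{sec:tools} states two elementary lemmas, and Section~\ref{sec:dynamics} states and proves the theorem. The proofs of the lemmas and of the corollary are in Section~\ref{sec:remaining}.

\subsection{Matrices, kernels and measure-valued graphons}\label{sec:mvg}

Write $I=[-1,1]$. A \emph{kernel} is a bounded symmetric Borel function on $[0,1]^2$, and $\Wcal$ is the set of kernels. The cut norm is
\[
 \cutnorm{w}\coloneqq\sup_{S,S'\subseteq[0,1]}\Big|\int_{S\times S'}w(u)\diff u\Big|\le\norm{1}{w}\le\norm{2}{w},
\]
where $S,S'$ are Borel sets. Split $[0,1]$ into consecutive intervals $Q_{n,1},\dots,Q_{n,n}$ of equal length, and call $Q_{n,ij}\coloneqq Q_{n,i}\times Q_{n,j}$ a \emph{cell}. We identify a symmetric $n\times n$ matrix $A$ with the kernel equal to $A_{ij}$ on $Q_{n,ij}$. In particular $\norm{2}{A}^2=n^{-2}\sum_{i,j}A_{ij}^2$. Matrices will be specified for $i\le j$ and completed by symmetry. Those with entries in $I$ form the set $\Mcal_n$.

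A \emph{measure-valued kernel} is a symmetric Borel map $W$ from $[0,1]^2$ to the probability measures on $I$. These form the set $\Wfrak$. A matrix $A\in\Mcal_n$ gives the element $\Kcal(A)(u)\coloneqq\delta_{A(u)}$ of $\Wfrak$. Let $\Lcal$ be the set of $1$-Lipschitz functions $\psi\colon I\to[-1,1]$, which is compact in the uniform norm, and put $\Gamma(\psi,W)(u)\coloneqq\int\psi\diff W(u)$. Following~\cite{APST23}, define
\[
 \gcut{W-W'}\coloneqq\sup_{\psi\in\Lcal}\cutnorm{\Gamma(\psi,W)-\Gamma(\psi,W')},\qquad
 D_2^2(W,W')\coloneqq\int_{[0,1]^2}\mathbb{W}_2^2\big(W(u),W'(u)\big)\diff u,
\]
where $\mathbb{W}_2$ is the quadratic Wasserstein distance. The first quantity is the \emph{generalized cut norm}. Its infimum over measure-preserving relabelings of $W$ and $W'$ is denoted by $\Delta_\blacksquare(W,W')$, and a \emph{measure-valued graphon} is a measure-valued kernel up to relabeling. Since $|\int\psi\diff(\mu-\nu)|\le\mathbb{W}_2(\mu,\nu)$ for $\psi\in\Lcal$, we have
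\begin{equation}\label{eq:compare}
 \Delta_\blacksquare(W,W')\le\gcut{W-W'}\le D_2(W,W'),\qquad \gcut{\Kcal(A)-\Kcal(A')}\le\norm{2}{A-A'}.
\end{equation}

\subsection{Limits of diffusions on weighted graphs}\label{sec:model}

An $I$-valued continuous process is called \emph{reflected} if its equation carries an additional term $\diff L^--\diff L^+$, where $L^\pm$ are continuous, adapted and nondecreasing, start at $0$, and increase only when the process is at $\pm1$.

Fix coefficients $b,\Sigma\colon I\times\Wfrak\to\Wcal$ and $W_0\in\Wfrak$. Let the \emph{label} $Z$ be uniform on $[0,1]^2$, let $X(0)$ have law $W_0(u)$ given $Z=u$, and let $B$ be a Brownian motion independent of $(Z,X(0))$. The McKean--Vlasov equation asks for a reflected process $X$ and a curve $W$ in $\Wfrak$ such that
\begin{equation}\label{eq:MV}
\begin{split}
 \diff X(t)&=b(X(t),W(t))(Z)\diff t+\Sigma(X(t),W(t))(Z)\diff B(t)+\diff L^-(t)-\diff L^+(t),\\
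 W(t)(u)&=\Law(X(t)\mid Z=u).
\end{split}
\end{equation}

The finite system is the $\Mcal_n$-valued process with reflected entries
\begin{equation}\label{eq:finite}
 \diff X_{n,ij}=b_{n,ij}(X_{n,ij},X_n)\diff t+\Sigma_{n,ij}(X_{n,ij},X_n)\diff B_{n,ij}+\diff L^-_{n,ij}-\diff L^+_{n,ij},\qquad i\le j.
\end{equation}
Here $(B_{n,ij})_{i\le j}$ are independent Brownian motions, independent of $X_n(0)$. The coefficient $b_{n,ij}(z,A)$ is the average of $b(z,\Kcal(A))$ over $Q_{n,ij}$, and likewise for $\Sigma_{n,ij}$. When these kernels are constant on cells, as is implicit in~\cite{APST23}, the average is simply their value there. All the $X_n$ are defined on one probability space, with arbitrary dependence between different values of $n$.

\section{Concentration and averaging on cells}\label{sec:tools}

This section records the two facts about matrices and kernels that we need. Their proofs are given in Section~\ref{sec:prooftools}. The first controls fluctuations.

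\begin{lemma}\label{lem:hoeffding}
For each $n$, let $A_n$ be a random symmetric $n\times n$ matrix whose entries $(A_{n,ij})_{i\le j}$ are conditionally independent given a $\sigma$-field $\Gcal_n$. If all entries are bounded by a constant $a>0$ that does not depend on $n$, then $\cutnorm{A_n-\E[A_n\mid\Gcal_n]}\to0$ almost surely.
\end{lemma}

The second controls discretization. For a function $g(u,\theta)$, write $\Pi_ng(u,\theta)$ for the average of $g(\cdot,\theta)$ over the cell $Q_{n,ij}$ containing $u$, and set
\[
 \rho_n^g(u)\coloneqq\sup_\theta|\Pi_ng(u,\theta)-g(u,\theta)|.
\]

\begin{lemma}\label{lem:average}
Let $\Theta$ be a compact metric space. If $g\colon[0,1]^2\times\Theta\to\R^d$ is bounded, Borel in the first variable and continuous in the second, then $\norm{1}{\rho_n^g}\to0$.
\end{lemma}

\section{Dynamics}\label{sec:dynamics}

Section~\ref{sec:reflection} recalls standard properties of reflected equations. The main result is stated in Section~\ref{sec:statement} and proved in Section~\ref{sec:proof}. We work throughout under the hypothesis of~\cite[Assumption 1]{APST23}.

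\begin{assumption}\label{asmp:lip}
There are constants $L,\kappa$ such that, for all $z,z'\in I$ and $W,W'\in\Wfrak$,
\[
 \norm{\infty}{b(z,W)-b(z',W')}\le L|z-z'|+\kappa\gcut{W-W'},
\]
and the same inequality holds for $\Sigma$.\footnote{It makes no difference whether $\norm{\infty}{\cdot}$ is the supremum or the essential supremum. The space $I\times\Wfrak$ is separable. In the second reading one can therefore discard a single null set of $u$ for a countable dense set of arguments and extend by continuity, which gives versions satisfying the inequality at every $u$.}
\end{assumption}

Since $I$ and $\Wfrak$ have finite diameter, $b$ and $\Sigma$ are bounded. We fix a horizon $T>0$, and $C$ denotes a constant that depends only on $b$, $\Sigma$ and $T$.

\subsection{Reflection on an interval}\label{sec:reflection}

Let $R$ be the difference of two reflected It\^o processes driven by the same Brownian motion $B$. Let $\beta$ and $\varsigma$ be the differences of their drift and diffusion coefficients. A process at an endpoint of $I$ is pushed towards the other process, so the reflection terms contribute nonpositively to $\diff(R^2)$. It\^o's formula and $2R\beta\le R^2+\beta^2$ give
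\begin{equation}\label{eq:ito}
 R(t)^2\le R(0)^2+\int_0^t\big(R^2+\beta^2+\varsigma^2\big)\diff s+2\int_0^tR\,\varsigma\diff B.
\end{equation}

The Skorokhod map, which sends a continuous path to its reflection in $I$, is Lipschitz in the uniform norm~\cite[Corollary 1.6]{KLRS07}. Hence the usual Picard theory of equations with Lipschitz coefficients~\cite[Section 5.2]{KS91} applies to reflected equations. In particular, \eqref{eq:finite} has a unique strong solution, its coefficients being Lipschitz by~\eqref{eq:compare}.

Now let $(X,W)$ solve~\eqref{eq:MV}. The curve $W$ is continuous, because $\gcut{W(t)-W(s)}\le\E|X(t)-X(s)|$. Thus
\[
 c(u,t,z)\coloneqq\big(b(z,W(t))(u),\ \Sigma(z,W(t))(u)\big)
\]
is bounded, symmetric and Borel in $u$, continuous in $(t,z)\in[0,T]\times I$, and uniformly Lipschitz in $z$. For a label $u$ and a starting point $z$, consider the \emph{frozen equation}
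\begin{equation}\label{eq:frozen}
 \diff Y=b(Y,W(t))(u)\diff t+\Sigma(Y,W(t))(u)\diff B+\diff L^--\diff L^+,\qquad Y(0)=z.
\end{equation}
By the same theory it has a unique strong solution $Y^{u,z}$, and
\begin{equation}\label{eq:dependence}
 \E\sup_{t\le T}|Y^{u,z}(t)-Y^{u',z'}(t)|^2\le C\big(|z-z'|^2+\norm{\infty}{c(u,\cdot,\cdot)-c(u',\cdot,\cdot)}^2\big).
\end{equation}
If the label and the starting point are random and independent of $B$, there is again a unique strong solution. Given that they equal $(u,z)$, it has the law of $Y^{u,z}$.

Equip $\Ccal\coloneqq C([0,T],I)$ with the uniform metric. For a bounded Lipschitz function $f\colon\Ccal\to\R$, define
\begin{equation}\label{eq:fbar}
 g_f(u,z)\coloneqq\E f(Y^{u,z}),\qquad \bar f(u)\coloneqq\int_Ig_f(u,z)\,W_0(u)(\mathrm{d}z)=\E[f(X)\mid Z=u].
\end{equation}
The last equality holds for a.e.\ $u$ because $X$ solves~\eqref{eq:frozen} with the data $(Z,X(0))$. By~\eqref{eq:dependence}, $g_f$ is symmetric and Borel in $u$, and there is a constant $C_f$ with $g_f(u,\cdot)\in C_f\Lcal$ for all $u$.

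\subsection{The McKean--Vlasov limit}\label{sec:statement}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{asmp:lip} hold, let $(X,W)$ solve~\eqref{eq:MV}, and let $X_n$ solve~\eqref{eq:finite}. If $\gcut{\Kcal(X_n(0))-W_0}\to0$ almost surely, then for every $T>0$,
\[
 \lim_{n\to\infty}\ \sup_{t\in[0,T]}\gcut{\Kcal(X_n(t))-W(t)}=0\qquad\text{almost surely.}
\]
\end{theorem}

The initial condition in~\cite[Theorem 3.2]{APST23} is convergence in $D_2$. It can be read as a condition on the matrices $X_n(0)$ or, as in the proof given there, on the laws of their entries. The following corollary covers both readings.

\begin{corollary}[{\cite[Theorem 3.2]{APST23}}]\label{cor:APST}
Let Assumption~\ref{asmp:lip} hold, and let $(X,W)$ and $X_n$ be as above. Suppose that either
\begin{enumerate}
 \item[(a)] $D_2(\Kcal(X_n(0)),W_0)\to0$ almost surely, or
 \item[(b)] the entries $(X_{n,ij}(0))_{i\le j}$ are independent and $D_2(W_{n,0},W_0)\to0$, where $W_{n,0}\in\Wfrak$ equals $\Law(X_{n,ij}(0))$ on $Q_{n,ij}$.
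\end{enumerate}
Then, for every $T>0$, $\sup_{t\in[0,T]}\Delta_\blacksquare\big(\Kcal(X_n(t)),W(t)\big)\to0$ almost surely.
\end{corollary}

The deduction takes a few lines and is given in Section~\ref{sec:proofcor}.

\begin{remark}
The initial condition of Theorem~\ref{thm:main} is also necessary for its conclusion, as one sees at $t=0$. It appears in~\cite[Proposition 3.5]{APST23} for the special case arising from a Metropolis chain. Convergence of the initial matrices in the ordinary cut norm would not suffice, as observed in the introduction of~\cite{HOPST22}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first construct the comparison matrix $Y_n$. Enlarge the probability space with labels $Z_{n,ij}$, $i\le j$, that are independent of each other and of everything else, with $Z_{n,ij}$ uniform on $Q_{n,ij}$. Let $Y_{n,ij}$ solve the frozen equation~\eqref{eq:frozen} with
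\[
 \text{label } Z_{n,ij},\qquad\text{starting point } X_{n,ij}(0),\qquad\text{Brownian motion } B_{n,ij}.
\]
Given $X_n(0)$, the paths $(Y_{n,ij})_{i\le j}$ are independent. The proof has two parts: $Y_n$ is close to $W$ in the generalized cut norm, and $X_n$ is close to $Y_n$ in $L^2$.

\begin{proposition}\label{prop:independent}
Almost surely, $\epsilon_n\coloneqq\sup_{t\in[0,T]}\gcut{\Kcal(Y_n(t))-W(t)}\to0$.
\end{proposition}

\begin{proof}
\emph{One test function.} Let $f\colon\Ccal\to\R$ be bounded and Lipschitz, and write $f(Y_n)$ for the matrix with entries $f(Y_{n,ij})$. We claim that
\begin{equation}\label{eq:onef}
 \cutnorm{f(Y_n)-\bar f}\to0\qquad\text{almost surely.}
\end{equation}
By Lemma~\ref{lem:hoeffding} we may replace $f(Y_n)$ by its conditional expectation given $x_n\coloneqq X_n(0)$. Put $g=g_f$. Since each label is uniform on its cell, this conditional expectation is the kernel $u\mapsto\Pi_ng(u,x_n(u))$.

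Fix $m$, and replace $\Pi_ng$ in this kernel, and $g$ in the definition~\eqref{eq:fbar} of $\bar f$, by $\Pi_mg$. The total error in $L^1$ is at most $\norm{1}{\rho_n^g}+2\norm{1}{\rho_m^g}$. On each of the $m^2$ cells of size $1/m$, the function $\Pi_mg(u,\cdot)$ is a fixed element $\psi$ of $C_f\Lcal$, and the difference of the two new kernels is $\Gamma(\psi,\Kcal(x_n))-\Gamma(\psi,W_0)$. The intersection of a cell with a set $S\times S'$ is again a product set. Therefore
\[
 \cutnorm{\E[f(Y_n)\mid x_n]-\bar f}\le\norm{1}{\rho_n^g}+2\norm{1}{\rho_m^g}+m^2C_f\gcut{\Kcal(x_n)-W_0}.
\]
Let $n\to\infty$ and then $m\to\infty$. Lemma~\ref{lem:average} and the hypothesis on $x_n$ give~\eqref{eq:onef}.

\smallskip
\emph{All test functions and all times.} Let $\Fcal$ consist of the functions $f(\omega)=\psi(\omega(t))$ with $\psi\in\Lcal$ and $t\in[0,T]$. For such $f$ we have $f(Y_n)=\Gamma(\psi,\Kcal(Y_n(t)))$ and, by~\eqref{eq:fbar}, $\bar f=\Gamma(\psi,W(t))$ a.e. Hence $\epsilon_n=\sup_{f\in\Fcal}\cutnorm{f(Y_n)-\bar f}$. For $\delta>0$, define the bounded Lipschitz function
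\[
 h_\delta(\omega)\coloneqq\delta+\sup_{|t-s|\le\delta}|\omega(t)-\omega(s)|.
\]
Finite $\delta$-nets of $\Lcal$ and of $[0,T]$ yield a finite set $\Fcal_\delta\subset\Fcal$ such that every $f\in\Fcal$ satisfies $|f-f'|\le h_\delta$ on $\Ccal$ for some $f'\in\Fcal_\delta$. Consequently
\[
 \epsilon_n\le\max_{f\in\Fcal_\delta}\cutnorm{f(Y_n)-\bar f}+\int_{[0,1]^2}h_\delta(Y_n)\diff u+\int_{[0,1]^2}\bar h_\delta\diff u.
\]
Applying~\eqref{eq:onef} to the members of $\Fcal_\delta$ and to $h_\delta$, we get $\limsup_n\epsilon_n\le2\int\bar h_\delta=2\,\E h_\delta(X)$ almost surely. Since $X$ has continuous paths in $I$, the right side tends to $0$ along $\delta=1/k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R_n\coloneqq X_n-Y_n$, so that $R_n(0)=0$. By~\eqref{eq:compare},
\begin{equation}\label{eq:triangle}
 \gcut{\Kcal(X_n(t))-W(t)}\le\norm{2}{R_n(t)}+\epsilon_n,\qquad t\in[0,T].
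\end{equation}
It therefore suffices to show that $\sup_{t\le T}\norm{2}{R_n(t)}\to0$ almost surely.

Let $\beta_{n,ij}$ and $\varsigma_{n,ij}$ be the differences between the drift and diffusion coefficients of $X_{n,ij}$ and $Y_{n,ij}$. Put $\eta_{n,ij}\coloneqq\rho_n^c(Z_{n,ij})$, with $\Theta=[0,T]\times I$. Add and subtract the averages of $b(Y_{n,ij}(t),W(t))$ and $\Sigma(Y_{n,ij}(t),W(t))$ over $Q_{n,ij}$. Assumption~\ref{asmp:lip} and~\eqref{eq:triangle} then give
\[
 |\beta_{n,ij}(t)|,\ |\varsigma_{n,ij}(t)|\ \le\ L|R_{n,ij}(t)|+\kappa\big(\norm{2}{R_n(t)}+\epsilon_n\big)+\eta_{n,ij}.
\]
Average~\eqref{eq:ito} over all $(i,j)$, and insert this bound in the Lebesgue integral. We obtain, pathwise,
\[
 \norm{2}{R_n(t)}^2\le C\int_0^t\norm{2}{R_n(s)}^2\diff s+C\big(\epsilon_n^2+\norm{2}{\eta_n}^2\big)+M_n(t),
\]
where $M_n(t)\coloneqq2n^{-2}\sum_{i,j}\int_0^tR_{n,ij}\,\varsigma_{n,ij}\diff B_{n,ij}$. By Gr\"onwall's inequality,
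\begin{equation}\label{eq:gronwall}
 \sup_{t\le T}\norm{2}{R_n(t)}^2\le C\Big(\epsilon_n^2+\norm{2}{\eta_n}^2+\sup_{t\le T}|M_n(t)|\Big).
\end{equation}

Each term on the right tends to $0$ almost surely. For the first, this is Proposition~\ref{prop:independent}. For the second, the entries $(\eta_{n,ij})_{i\le j}$ are independent, nonnegative and bounded by $C$, so Lemmas~\ref{lem:hoeffding} and~\ref{lem:average} give
\[
 \norm{2}{\eta_n}^2\le C\int_{[0,1]^2}\eta_n\diff u\le C\big(\cutnorm{\eta_n-\E\eta_n}+\norm{1}{\rho_n^c}\big)\to0.
\]
For the third, $M_n$ is a sum of at most $n^2$ stochastic integrals against independent Brownian motions, with integrands bounded by $Cn^{-2}$. Doob's inequality gives $\E\sup_{t\le T}M_n(t)^2\le Cn^{-2}$. This is summable in $n$, so $\sup_{t\le T}|M_n(t)|\to0$ almost surely.
\end{proof}

\section{Remaining Proofs}\label{sec:remaining}

\subsection{Concentration and averaging}\label{sec:prooftools}

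\begin{proof}[Proof of Lemma~\ref{lem:hoeffding}]
The integral of a matrix over $S\times S'$ is bilinear in the vectors $(|S\cap Q_{n,i}|)_i$ and $(|S'\cap Q_{n,j}|)_j$. Its cut norm is therefore attained at one of the $4^n$ pairs in which $S$ and $S'$ are unions of intervals $Q_{n,i}$. For such a pair, $\int_{S\times S'}A_n$ is a sum of at most $n^2$ conditionally independent terms, each bounded by $2an^{-2}$ in absolute value. Hoeffding's inequality~\cite{Hoe63} states that a sum of $N$ independent variables in $[-r,r]$ deviates from its mean by at least $\epsilon$ with probability at most $2\exp(-\epsilon^2/(2Nr^2))$. Applying it conditionally on $\Gcal_n$, we get
\[
 \mathbb{P}\big\{\cutnorm{A_n-\E[A_n\mid\Gcal_n]}\ge\epsilon\big\}\le2\cdot4^n\exp\big(-\epsilon^2n^2/(8a^2)\big).
\]
This is summable for every $\epsilon>0$, and the Borel--Cantelli lemma applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
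The map $u\mapsto g(u,\cdot)$ belongs to $L^1\big([0,1]^2;C(\Theta,\R^d)\big)$, and $\norm{1}{\rho_n^g}$ is the norm of $\Pi_ng-g$ in that space. The operators $\Pi_n$ are contractions there. They converge to the identity on continuous maps, by uniform continuity, and continuous maps are dense.
\end{proof}

\subsection{Initial conditions}\label{sec:proofcor}

\begin{proof}[Proof of Corollary~\ref{cor:APST}]
By~\eqref{eq:compare} and Theorem~\ref{thm:main}, it suffices to check that $\gcut{\Kcal(X_n(0))-W_0}\to0$ almost surely. In case (a) this follows from~\eqref{eq:compare}. In case (b), the matrix $\psi(X_n(0))$ has independent entries on and above the diagonal, and its mean is $\Gamma(\psi,W_{n,0})$. Apply Lemma~\ref{lem:hoeffding} for each $\psi$ in a finite $\delta$-net of $\Lcal$. This gives $\limsup_n\gcut{\Kcal(X_n(0))-W_{n,0}}\le2\delta$ almost surely, for every $\delta>0$. Finally, $\gcut{W_{n,0}-W_0}\le D_2(W_{n,0},W_0)\to0$.
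\end{proof}

\subsection{Existence of the limit}

Theorem~\ref{thm:main} takes a solution of~\eqref{eq:MV} as given. That there is exactly one is stated in~\cite[Proposition 3.1]{APST23}. We include the usual fixed-point argument for completeness; it was not used above.

\begin{proposition}
Under Assumption~\ref{asmp:lip}, equation~\eqref{eq:MV} has a unique strong solution.
\end{proposition}

\begin{proof}
Consider the complete space of continuous maps $Y\colon[0,T]\to L^2(\Omega;I)$ with the metric $\sup_te^{-\lambda t}\norm{L^2(\Omega)}{Y(t)-Y'(t)}$. Let $W^Y(t)\in\Wfrak$ be the conditional law of $Y(t)$ given the unordered pair of coordinates of $Z$. Then $\gcut{W^Y(t)-W^{Y'}(s)}\le\E|Y(t)-Y'(s)|$. Let $\Phi(Y)$ solve~\eqref{eq:frozen} with the continuous curve $W^Y$ in place of $W$ and with the data $(Z,X(0))$. Taking expectations in~\eqref{eq:ito} and using Gr\"onwall's inequality, we find
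\[
 \E|\Phi(Y)(t)-\Phi(Y')(t)|^2\le C\int_0^t\E|Y(s)-Y'(s)|^2\diff s.
\]
So $\Phi$ is a contraction for large $\lambda$. The law of $\Phi(Y)$ given $Z=u$ is symmetric in $u$, hence the fixed points of $\Phi$ are exactly the solutions of~\eqref{eq:MV} on $[0,T]$. As $T$ is arbitrary, the claim follows.
\end{proof}

\end{document}
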